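\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\te}{\tilde{\eta}}
\newcommand{\inp}[1]{\langle #1 \rangle}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Discrepancy and large deviations for $\te_m(s)$]
{A short proof of the discrepancy and large deviation estimates for iterated
integrals of the logarithm of the Riemann zeta-function}
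\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the discrepancy estimate and the large deviation theorem
of Endo, Inoue, and Mine for $\log\zeta(\s+it)$ and its iterated integrals, with
the original ranges and error terms. The complex saddle point analysis of the
random model is replaced by an elementary bound for second and third moments.
\end{abstract}

\maketitle

\section{\textbf{Introduction and statement of main results}}

\subsection{Introduction}
On a vertical line to the right of the critical line, the Riemann zeta-function
behaves statistically like an Euler product with independent random phases.
Write $\PP_T$ for the uniform probability measure on $[T,2T]$ and $\EE_T$ for its
expectation. Let $X(p)$, for $p$ prime, be independent and uniformly distributed
on the unit circle, and put $\log\zeta(\s,X)=-\sum_p\log(1-X(p)p^{-\s})$.
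The branch of $\log\zeta(\s+it)$ is fixed by horizontal continuation from
$+\infty$; the ordinates of zeros form a null set and may be ignored.

\begin{theorem*}[Bohr and Jessen \cite{BJ}]
For $\s>1/2$, the law of $\log\zeta(\s+it)$ under $\PP_T$ converges weakly to the
law of $\log\zeta(\s,X)$ as $T\to\infty$, and the latter has a density.
\end{theorem*}

Suppose that $1/2<\s<1$. The tails of the limit law were determined on the
logarithmic scale by Hattori and Matsumoto \cite{HM}, and Lamzouri \cite{L}
obtained the corresponding estimate under $\PP_T$. Lamzouri, Lester, and
Radziwi\l\l\ \cite{LLR} then compared the two laws directly. They bounded the
discrepancy on rectangles by $O((\log T)^{-\s})$, which is reported in \cite{N} to
be still the best known bound, and they proved an asymptotic formula for
$\PP_T(\log|\zeta(\s+it)|>\tau)$ with $\tau$ growing with $T$.

Endo, Inoue, and Mine \cite{EIM} removed a factor $\log\log T$ from the error term
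of that formula. They also extended both results to the iterated integrals
\[
\te_0(s)=\log\zeta(s),\qquad
\te_m(s)=\int_0^\infty\te_{m-1}(s+x)\,dx\quad(m\geq1),
\]
whose random models are
\[
\te_m(\s,X)=\sum_p\sum_{k\geq1}\frac{X(p)^k}{k^{m+1}p^{k\s}(\log p)^m}.
\]
Our aim is to prove their two theorems by a much shorter argument.

\subsection{Statement of main results}
By a \emph{rectangle} we mean a set $I+iJ\subset\CC$, where $I$ and $J$ are real
intervals of any kind, possibly unbounded or empty. The next two statements are
Theorems 1 and 2 of \cite{EIM}.

\begin{theorem}\label{thmD}
Fix $1/2<\s<1$ and $m\in\ZZ_{\geq0}$. For large $T$ and every rectangle $\cR$,
\[
\PP_T(\te_m(\s+it)\in\cR)-\PP(\te_m(\s,X)\in\cR)
\ll_{\s,m}\frac{1}{(\log T)^{\s}(\log\log T)^m}.
\]
\end{theorem}

\begin{theorem}\label{thmLD}
Fix $1/2<\s<1$ and $m\in\ZZ_{\geq0}$. There is $c_0=c_0(\s,m)>0$ with the
following property. If $\alpha\in\RR$, and $T$ and $\tau$ are large with
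$\tau\leq c_0(\log T)^{1-\s}(\log\log T)^{-m-1}$, then
\[
\frac{\PP_T(\Re e^{-i\alpha}\te_m(\s+it)>\tau)}
{\PP(\Re e^{-i\alpha}\te_m(\s,X)>\tau)}
=1+O_{\s,m}\left(
\frac{\tau^{\frac{\s}{1-\s}}(\log\tau)^{\frac{\s+m}{1-\s}}}
{(\log T)^{\s}(\log\log T)^m}\right).
\]
\end{theorem}

\subsection{Outline of the paper}
Section \ref{secMGF} compares the exponential moments of $\te_m(\s+it)$ with those
of the model. Section \ref{secTilt} concerns the model alone, reweighted by
$e^{\kappa\Re z}$. In Section \ref{secD} we combine the two into a discrepancy
estimate for the reweighted laws, whose case $\kappa=0$ gives Theorem \ref{thmD}.
One integration of the same estimate gives Theorem \ref{thmLD} in Section
\ref{secLD}. The arithmetic inputs are the prime number theorem and three
classical facts on zeros, quoted from \cite{T} in the proof of Lemma
\ref{lemApprox}. No result of \cite{EIM} or \cite{LLR} is assumed.

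\subsection{Some remarks}
We indicate what is taken from earlier work and where the savings come from.

\begin{itemize}
\item[(i)]
The overall plan is not new. Approximation by a very short Dirichlet polynomial
follows Granville and Soundararajan \cite{GS}. Discarding the points where that
polynomial is large, before taking exponential moments, is the idea of \cite{LLR}.
Smoothing \emph{after} reweighting, which saves the factor $\log\log T$, is the
idea of \cite[Section 8.2]{EIM}. The use of Esseen's inequality instead of
Beurling--Selberg functions is suggested in \cite{EIM} and carried out for cusp
form $L$-functions by Mine \cite{M}. Our Lemma \ref{lemSmooth} is the classical
proof of that inequality \cite[XVI.3]{F}, written for rectangles.

\item[(ii)]
Estimating a tail by reweighting and normal approximation goes back to Cram\'er
\cite{C} and to Bahadur and Ranga Rao \cite{BR}. Local limit theorems are used for
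this purpose in \cite{EIM, M}, and by Iksanov and Wachtel \cite{IW} for random
Dirichlet series. In \cite{EIM, M} the local limit theorem rests on an asymptotic
formula for the cumulant-generating function in a complex domain, which requires a
saddle point expansion at each small prime. For general $\alpha$ this involves
counting and separating the critical points of $\Re e^{-i\alpha}
\operatorname{Li}_{m+1}(re^{i\theta})$; see \cite[Section 6.1]{EIM}.

Our main simplification is to avoid this analysis altogether. It is enough to
bound the second and third moments of the reweighted Euler factors, and Lemma
\ref{lemKey} does so from a Lipschitz estimate alone. The bound is wasteful at
each small prime, but its sum over the primes has the right size because $\s<1$.

\item[(iii)]
The comparison of exponential moments is reduced to the pointwise inequality
\eqref{eqTaylor}, which needs an upper bound for just one moment. Moreover, we
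return from the Dirichlet polynomial to $\te_m$ at that stage. Hence we smooth only
once for both theorems, and never have to perturb the level $\tau$.

\item[(iv)]
The longer argument of \cite{EIM} yields further information on the model, such as
the leading constant in the logarithm of its tail. This is not part of Theorems
\ref{thmD} and \ref{thmLD}, and we do not recover it.
\end{itemize}

\section{\textbf{A comparison formula for exponential moments}}\label{secMGF}

From now on $T$ is large and $\alpha\in\RR$ is arbitrary. All constants, and the
meaning of ``large'', depend at most on $\s$ and $m$. The letter $c$ denotes a
positive constant which may vary from one occurrence to the next. Extend $X$
completely multiplicatively, and put
\[
a_n=\frac{e^{-i\alpha}\Lambda(n)}{n^{\s}(\log n)^{m+1}}\quad(n\geq2),\qquad
b_p=\frac{1}{|a_p|}=p^{\s}(\log p)^m.
\]
The random variables to be compared are
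\[
Z_T=e^{-i\alpha}\te_m(\s+it),\qquad
Z=e^{-i\alpha}\te_m(\s,X)=\sum_pZ_p,
\]
where $Z_p=\sum_{k\geq1}a_{p^k}X(p)^k$. For $y\geq2$, the prime number theorem
gives
\begin{equation}\label{eqPNT}
\sum_{p\leq y}\frac1{b_p}\asymp\frac{y^{1-\s}}{(\log y)^{m+1}},\qquad
\sum_{p>y}\frac1{b_p^2}\asymp\frac{y^{1-2\s}}{(\log y)^{2m+1}}.
\end{equation}
On expanding the power and using orthogonality, we have
\begin{equation}\label{eqKh}
\EE\Big|\sum_{p\in\mathcal{P}}a_pX(p)\Big|^{2k}
\leq k!\Big(\sum_{p\in\mathcal{P}}b_p^{-2}\Big)^k
\end{equation}
for any finite set $\mathcal{P}$ of primes, and in the limit for any set. The
higher prime powers contribute an absolutely convergent series to $Z$. Thus
$\sum_pZ_p$ converges in every $L^{2k}$, and almost surely since its terms are
independent with mean zero.

Let $\delta=(\s-1/2)/3$ and $Y=\lfloor(\log T)^{6/\delta}\rfloor+1/2$. Let $N$ be
the largest even integer with $Y^{4N}\leq T$, so that
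$N\asymp\log T/\log\log T$. With a constant $C\geq1$ to be fixed in Lemma
\ref{lemMom}, put
\[
V=\frac{C(\log T)^{1-\s}}{(\log\log T)^{m+1}},\qquad
L=\frac{N}{2V}\asymp(\log T)^{\s}(\log\log T)^m.
\]
Both $N$ and $L$ are at most $\log T$. A \emph{form} is an $\RR$-linear map
$\ell(z)=z_1z+z_2\bar z$ from $\CC$ to $\CC$. Its norm is
$\|\ell\|=|z_1|+|z_2|=\max_{|z|=1}|\ell(z)|$.

\begin{proposition}\label{propMGF}
There are events $A_T$ and $A$, on which $|Z_T|\leq2V$ and $|Z|\leq2V$
respectively, such that $\PP_T(A_T^c)+\PP(A^c)\ll e^{-2N}$ and
\[
\EE_T\big[\one_{A_T}e^{\ell(Z_T)}\big]
=\EE\big[\one_Ae^{\ell(Z)}\big]
+O\big((\log T)^{-3}\,\EE e^{\Re\ell(Z)}\big)
\]
for every form $\ell$ with $\|\ell\|\leq2L$.
\end{proposition}

\subsection{Preliminaries for Proposition \ref{propMGF}}
We need two standard facts on the Dirichlet polynomials
\[
Q_T=\sum_{2\leq n\leq Y}a_nn^{-it},\qquad Q=\sum_{2\leq n\leq Y}a_nX(n).
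\]

\begin{lemma}\label{lemApprox}
Each of the inequalities $|Z_T-Q_T|\leq(\log T)^{-4}$ and
$|Z-Q|\leq(\log T)^{-4}$ fails with probability $O(e^{-2N})$.
\end{lemma}

\begin{proof}
There are $O(T^{1-\delta}(\log T)^5)$ zeros $\rho=\beta+i\gamma$ of $\zeta$ with
$\beta>1/2+\delta$ and $0<\gamma\leq3T$ \cite[Theorem 9.19(A)]{T}. Discard the $t$
within distance $Y^3+2$ of their ordinates. These have probability
$\ll Y^3T^{-\delta}(\log T)^5\ll e^{-2N}$. For any remaining $t$, the function
$\log\zeta(s)$ is holomorphic on the half-strip
\[
\Re s\geq1/2+2\delta=\s-\delta,\qquad |\Im s-t|\leq Y^3,
\]
and is $O(2^{-\Re s}\log T)$ there. This bound is clear for $\Re s\geq2$. For
$\Re s\leq2$ it follows from the formula
\[
\log\zeta(s)=\sum_{|\gamma-\Im s|\leq1}\log(s-\rho)+O(\log T)
\]
with principal logarithms \cite[Theorem 9.6(B)]{T}, since the sum has $O(\log T)$
terms \cite[Theorem 9.2]{T}, each with $\delta\leq|s-\rho|\leq3$.

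Horizontal integration preserves holomorphy and the bound, so both hold for
$\te_m$. It also gives $e^{-i\alpha}\te_m(\s+it+z)=\sum_na_nn^{-it-z}$ on
$\Re z=1$. As $|\log(Y/n)|\gg1/Y$ for all $n$, the truncated Perron formula reads
\[
Q_T=\frac{e^{-i\alpha}}{2\pi i}\int_{1-iY^3}^{1+iY^3}
\te_m(\s+it+z)\frac{Y^z}{z}\,dz+O(Y^{-1}).
\]
We move the contour to $\Re z=-\delta$. The pole at $z=0$ contributes $Z_T$, and so
$Q_T-Z_T\ll Y^{-\delta}\log Y\log T=o((\log T)^{-4})$.

For the model, \eqref{eqPNT} and \eqref{eqKh} bound the $L^N$-norm by
\[
\|Z-Q\|_N\leq\Big(N\sum_{p>Y}b_p^{-2}\Big)^{1/2}
+Y^{-\delta}\sum_p\sum_{k\geq2}|a_{p^k}|p^{k\delta}
\ll\sqrt N\,Y^{-\delta}.
\]
This is $o((\log T)^{-4})$, and Markov's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lemMom}
For $k\leq N$ and forms $\ell_1,\dots,\ell_k$ of norm at most $2L$,
\begin{equation}\label{eqMatch}
\EE_T\prod_{j\leq k}\ell_j(Q_T)=\EE\prod_{j\leq k}\ell_j(Q)+O(e^{-2N}).
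\end{equation}
If $C$ is large enough, then also
\begin{equation}\label{eqOne}
\EE_T(|Q_T|/V)^N+\EE(|Q|/V)^N\ll e^{-2N}.
\end{equation}
\end{lemma}

\begin{proof}
We have $2L\sum_{n\leq Y}|a_n|\leq Y$. Hence the first product is a linear
combination of terms $(n'/n)^{it}$ with $n,n'\leq Y^N$, whose coefficients have
absolute sum at most $Y^N$. The second is the same combination of the terms
$X(n)\overline{X(n')}$. If $n=n'$, both terms equal $1$. Otherwise the second has
mean zero, while $|\EE_T(n'/n)^{it}|\leq2Y^N/T$. Since
$Y^{2N}/T\leq Y^{-2N}\leq e^{-2N}$, we get \eqref{eqMatch}.

Next, split the primes at $\log T$. By \eqref{eqKh} and \eqref{eqPNT},
\[
\|Q\|_N\leq\sum_{p\leq\log T}\frac1{b_p}
+\Big(N\sum_{p>\log T}\frac1{b_p^2}\Big)^{1/2}+O(1)
\ll\frac{(\log T)^{1-\s}}{(\log\log T)^{m+1}}.
\]
Fix $C$ so that $\|Q\|_N\leq e^{-2}V$. This bounds the second term of
\eqref{eqOne}. The first follows from \eqref{eqMatch}, because
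$|z|^N=z^{N/2}\bar z^{N/2}$.
\end{proof}

\subsection{Proof of Proposition \ref{propMGF}}
For every $z\in\CC$ we have
\begin{equation}\label{eqTaylor}
\Big|\one_{|z|\leq V}\,e^{\ell(z)}-\sum_{k<N}\frac{\ell(z)^k}{k!}\Big|
\leq e^N(|z|/V)^N.
\end{equation}
Indeed, put $x=|z|/V$, so that $|\ell(z)|\leq Nx$. The left side is at most the sum
of $(Nx)^k/k!$ over $k\geq N$ if $x\leq1$, and over $k<N$ if $x>1$. In both cases
$x^k\leq x^N$ in every term.

We average \eqref{eqTaylor} at $z=Q_T$ and at $z=Q$. Lemma \ref{lemMom} then gives
\[
\EE_T\big[\one_{|Q_T|\leq V}\,e^{\ell(Q_T)}\big]
=\EE\big[\one_{|Q|\leq V}\,e^{\ell(Q)}\big]+O(e^{-N}).
\]
Let $A_T$ be the event that $|Q_T|\leq V$ and $|Z_T-Q_T|\leq(\log T)^{-4}$, and
define $A$ likewise from $Q$ and $Z$. Their complements have probability
$O(e^{-2N})$ by Lemma \ref{lemApprox} and \eqref{eqOne}. The two integrands above
are at most $e^N$ in modulus, so
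\begin{equation}\label{eqQ}
\EE_T\big[\one_{A_T}e^{\ell(Q_T)}\big]=\EE\big[\one_Ae^{\ell(Q)}\big]+O(e^{-N}).
\end{equation}
Replacing $Q_T,Q$ by $Z_T,Z$ multiplies each integrand by $1+O((\log T)^{-3})$. The
resulting error is
\[
\ll(\log T)^{-3}\Big(\EE_T\big[\one_{A_T}e^{\Re\ell(Q_T)}\big]
+\EE\big[\one_Ae^{\Re\ell(Q)}\big]\Big).
\]
By \eqref{eqQ} for the form $\Re\ell$, these two expectations differ by
$O(e^{-N})$, and the second is $\ll\EE e^{\Re\ell(Z)}$. Finally
$\EE e^{\Re\ell(Z)}\geq1$ by Jensen's inequality, so the terms $O(e^{-N})$ are
absorbed. \qed

\section{\textbf{A change of measure for the random model}}\label{secTilt}

Write $S=\Re Z$, $S_p=\Re Z_p$, and $\inp{w,z}=\Re(\bar wz)$. Regard $Z_p$ as a
function of $\theta$, where $X(p)=e^{i\theta}$. Since
$\sum_{k\geq1}r^{k-1}/k<2$ and $\sum_{k\geq1}r^{k-1}<4$ for
$0<r\leq2^{-1/2}$, its Fourier series shows that
\begin{equation}\label{eqLocal}
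|Z_p|\leq\frac2{b_p},\qquad
\Big|\frac{dZ_p}{d\theta}\Big|\leq\frac4{b_p},\qquad
\Var\inp{w,Z_p}\geq\frac{|w|^2}{2b_p^2}\quad(w\in\CC).
\end{equation}
Together with $\EE Z_p=0$, this is all that we shall use about the shape of $Z_p$.

For real $\kappa$, let $F(\kappa)=\EE e^{\kappa S}$. Convexity gives
$\EE e^{\kappa S_p}\leq\cosh(2\kappa/b_p)\leq\exp(2\kappa^2/b_p^2)$, so
$1\leq F(\kappa)<\infty$ by Jensen's inequality and Fatou's lemma. For
$\kappa\geq0$, define the probability measure
\[
d\PP_\kappa=F(\kappa)^{-1}e^{\kappa S}\,d\PP,
\]
with expectation $\EE_\kappa$ and variance $\Var_\kappa$. The weight factors over
the primes. Hence the $X(p)$ remain independent under $\PP_\kappa$, with densities
$e^{\kappa S_p}/\EE e^{\kappa S_p}$ relative to the uniform law. The series
$\sum_pZ_p$ converges in $L^4(\PP)$, and so in $L^2(\PP_\kappa)$ by the
Cauchy--Schwarz inequality. We express our estimates in terms of
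\[
B(u)=\sum_{p:\ b_p>u}b_p^{-2}\qquad(u\geq0).
\]

\begin{proposition}\label{propModel}
\leavevmode
\begin{itemize}
\item[(i)] For every $\kappa\geq0$, the variables $\Re Z$ and $\Im Z$ have
densities under $\PP_\kappa$ which are $O(B(\kappa)^{-1/2})$.
\item[(ii)] For every large $\tau$ there is $\kappa>0$ such that
\[
\kappa\ll\tau^{\frac{\s}{1-\s}}(\log\tau)^{\frac{\s+m}{1-\s}}
\qquad\text{and}\qquad
\PP(S>\tau)\gg\frac{F(\kappa)e^{-\kappa\tau}}{\kappa\sqrt{B(\kappa)}}.
\]
\end{itemize}
\end{proposition}

\subsection{Two inequalities}
The function $B$ is positive, non-increasing, and bounded. Moreover,
\begin{equation}\label{eqB}
uB(u)\asymp\frac{u^{1/\s-1}}{(\log u)^{1+m/\s}}\quad(u\geq2),\qquad
\sum_{b_p\leq u}\frac1{b_p}\ll uB(u)\quad(u\geq0).
\end{equation}
To see this for large $u$, define $y$ by $y^\s(\log y)^m=u$. Then
$y\asymp u^{1/\s}(\log u)^{-m/\s}$, and by \eqref{eqPNT} both $uB(u)$ and the sum
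are $\asymp y/(u\log y)$. For bounded $u$, note that $B(u)\asymp1$ and that the sum
is empty when $u<b_2$. In particular, $uB(u)\to\infty$ as $u\to\infty$.

The first inequality is the only place where the small primes have to be examined.

\begin{lemma}\label{lemKey}
For $\kappa>0$ and $j=2,3$, we have
\[
\sum_p\EE_\kappa|S_p-\EE_\kappa S_p|^j\ll\kappa^{2-j}B(\kappa).
\]
\end{lemma}

\begin{proof}
The primes with $b_p>\kappa$ contribute
$\ll\sum_{b_p>\kappa}b_p^{-j}\leq\kappa^{2-j}B(\kappa)$. Suppose that
$b_p\leq\kappa$, and put $H=\kappa(\max_\theta S_p-S_p)\geq0$. By \eqref{eqLocal},
we have $H\leq4$ whenever $\theta$ is within $b_p/\kappa$ of a point where $S_p$ is
maximal. Hence $\EE e^{-H}\gg b_p/\kappa$. As $x^je^{-x}$ is bounded for $x\geq0$,
\[
\EE_\kappa H^j=\frac{\EE[H^je^{-H}]}{\EE e^{-H}}\ll\frac{\kappa}{b_p}.
\]
Therefore $\EE_\kappa|S_p-\EE_\kappa S_p|^j\leq(2/\kappa)^j\,\EE_\kappa H^j
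\ll\kappa^{1-j}/b_p$. We sum this over $b_p\leq\kappa$ by \eqref{eqB}.
\end{proof}

\begin{lemma}\label{lemChar}
For $\kappa\geq0$ and $w\in\CC$, we have $\Var_\kappa S\gg B(\kappa)$ and
\[
\big|\EE_\kappa e^{i\inp{w,Z}}\big|\ll\exp\big(-c|w|\sqrt{B(\kappa)}\big).
\]
\end{lemma}

\begin{proof}
Put $U=\inp{w,Z_p}$. If $b_p>\kappa$, the density of $X(p)$ under $\PP_\kappa$ is
at least $e^{-4}$, and so
\[
\Var_\kappa U=\min_{x\in\RR}\EE_\kappa(U-x)^2\geq e^{-4}\Var U\gg|w|^2/b_p^2.
\]
Summing with $w=1$ gives the first claim. If also $b_p>|w|$, let $U'$ be an
independent copy of $U$ under $\PP_\kappa$. Then $|U-U'|\leq4<2\pi$, whence
\[
|\EE_\kappa e^{iU}|^2=\EE_\kappa\cos(U-U')
\leq1-c\Var_\kappa U\leq\exp(-c|w|^2/b_p^2).
\]
Taking the product over these primes, we obtain
\[
\big|\EE_\kappa e^{i\inp{w,Z}}\big|\leq\exp\big(-c|w|^2B(\max\{\kappa,|w|\})\big).
\]
For $|w|\leq\kappa$, the second claim follows from $x^2\geq x-1$ with
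$x=|w|\sqrt{B(\kappa)}$. For $|w|\leq2$ it is trivial. In the remaining case,
$|w|^2B(|w|)\gg|w|\gg|w|\sqrt{B(\kappa)}$ by \eqref{eqB}.
\end{proof}

\subsection{Proof of Proposition \ref{propModel}}
Part (i) follows by Fourier inversion from Lemma \ref{lemChar}, with $w$ real or
purely imaginary.

For (ii), the two lemmas give
$\frac{d}{d\kappa}\EE_\kappa S=\Var_\kappa S\asymp B(\kappa)$ for $\kappa>0$. Since
$\EE S=0$ and $B$ is non-increasing and bounded, integration yields
\[
\kappa B(\kappa)\ll\EE_\kappa S\ll\kappa.
\]
We may therefore choose $\kappa$ with $\EE_\kappa S=\tau$, and then
$\kappa\gg\tau$ is large. By \eqref{eqB}, the inequality
$\kappa B(\kappa)\ll\tau$ gives first $\log\kappa\ll\log\tau$, and then the stated
bound for $\kappa$.

Put $v=\Var_\kappa S\asymp B(\kappa)$ and $\xi_p=(S_p-\EE_\kappa S_p)/\sqrt v$. Let
$\varphi$ be the characteristic function of $\xi=\sum_p\xi_p=(S-\tau)/\sqrt v$
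under $\PP_\kappa$. The numbers $v_p=\EE_\kappa\xi_p^2$ have sum $1$ and satisfy
$v_p^{3/2}\leq\EE_\kappa|\xi_p|^3$. For real $u$, both $\EE_\kappa e^{iu\xi_p}$ and
$e^{-u^2v_p/2}$ thus equal
\[
1-u^2v_p/2+O\big(|u|^3\,\EE_\kappa|\xi_p|^3\big),
\]
and both have modulus at most $1$. Comparing their products factor by factor and
using Lemma \ref{lemKey}, we find that
\[
\big|\varphi(u)-e^{-u^2/2}\big|\ll|u|^3\sum_p\EE_\kappa|\xi_p|^3
\ll\frac{|u|^3}{\kappa\sqrt v}.
\]
By Lemma \ref{lemChar}, the left side is also $O(e^{-c|u|})$. Take the geometric
mean of these two bounds and apply Fourier inversion. This shows that the density
of $\xi$ under $\PP_\kappa$ is
\[
g(x)=\frac{e^{-x^2/2}}{\sqrt{2\pi}}+O\big((\kappa\sqrt v)^{-1/2}\big).
\]
Now $\kappa\sqrt v$ is large by \eqref{eqB}, so $g\geq1/5$ on $[0,1]$. Consequently
\[
\PP(S>\tau)=F(\kappa)e^{-\kappa\tau}\int_0^\infty e^{-\kappa\sqrt v\,x}g(x)\,dx
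\gg\frac{F(\kappa)e^{-\kappa\tau}}{\kappa\sqrt v},
\]
which proves (ii). \qed

\section{\textbf{Discrepancy estimate: Proof of Theorem \ref{thmD}}}\label{secD}

Let $A_T$ and $A$ be the events of Proposition \ref{propMGF}. For $\kappa\geq0$ and
Borel sets $\cB\subset\CC$, put
\[
\mu_\kappa(\cB)=\frac{\EE_T[\one_{A_T}\one_{Z_T\in\cB}\,e^{\kappa\Re Z_T}]}
{F(\kappa)},\qquad
\nu_\kappa(\cB)=\frac{\EE[\one_A\one_{Z\in\cB}\,e^{\kappa\Re Z}]}{F(\kappa)}.
\]
Both theorems will be deduced from the following estimate.

\begin{proposition}\label{propMain}
For $0\leq\kappa\leq L$ and every rectangle $\cR$,
\[
\mu_\kappa(\cR)-\nu_\kappa(\cR)\ll\frac{1}{L\sqrt{B(\kappa)}}.
\]
\end{proposition}

We first prove the smoothing inequality in the form needed here. For a finite
measure $\mu$ on $\CC$, write $\widehat\mu(w)=\int e^{i\inp{w,z}}\,d\mu(z)$.

\begin{lemma}\label{lemSmooth}
Let $\mu,\nu$ be finite positive measures supported in $|z|\leq R$, where
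$RL\geq1$. Suppose that $|\widehat\mu(w)-\widehat\nu(w)|\leq\e$ for $|w|\leq L$,
and that, for all $h>0$, each horizontal or vertical strip of width $h$ has
$\nu$-measure at most $Mh$. Then
\[
D:=\sup_{\cR}|\mu(\cR)-\nu(\cR)|\ll M/L+(RL)^2\e,
\]
where the supremum is over all rectangles.
\end{lemma}

\begin{proof}
Fix a probability density $K$ on $\CC$ with $\widehat K$ supported in $|w|\leq1$.
For instance, normalize $|\widehat\psi|^2$ for a smooth $\psi\neq0$ supported in
$|w|\leq1/2$. Let $W$ have density $L^2K(Lz)$, and choose $h\asymp1/L$ so that $W$
lies in the square $\mathcal{Q}=[-h,h]+i[-h,h]$ with probability $3/4$. Put
$\Delta=\mu-\nu$. By Fourier inversion, the convolution of $\Delta$ with the law of
$-W$ has density $O(L^2\e)$. Hence
\begin{equation}\label{eqSmooth}
\EE\,\Delta(\cB+W)\ll(RL)^2\e
\end{equation}
for every rectangle $\cB$ of area $O(R^2)$.

In computing $D$ we may assume that $\cR\subset[-R,R]+i[-R,R]$. Put
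$\cR^+=\cR+\mathcal{Q}$ and $\cR^-=\{z:z+\mathcal{Q}\subset\cR\}$. When
$W\in\mathcal{Q}$, we have $\cR^-+W\subset\cR\subset\cR^++W$, and each of the two
differences is covered by four strips of width $2h$. Since $\mu$ is positive, it
follows in this case that
\[
\pm\Delta(\cR^\pm+W)\geq\pm\Delta(\cR)-8Mh.
\]
For all other $W$ the left side is at least $-D$. Choose the sign of
$\Delta(\cR)$, take expectations, and use \eqref{eqSmooth} to get
\[
\tfrac34|\Delta(\cR)|-6Mh-\tfrac14D\leq O\big((RL)^2\e\big).
\]
The lemma follows on taking the supremum over $\cR$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propMain}]
We apply Lemma \ref{lemSmooth} with $R=2V$, so that $RL=N$. Proposition
\ref{propMGF} for the forms $\ell(z)=\kappa\Re z+i\inp{w,z}$ allows
$\e\ll(\log T)^{-3}$. As $\nu_\kappa(\cB)\leq\PP_\kappa(Z\in\cB)$, Proposition
\ref{propModel}(i) allows $M\ll B(\kappa)^{-1/2}$. It remains to note that
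$N^2\e\ll1/\log T\leq1/L$ and $B(\kappa)\ll1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Take $\alpha=0$ and $\kappa=0$. The two probabilities in the theorem differ from
$\mu_0(\cR)$ and $\nu_0(\cR)$ by $O(e^{-2N})$. By Proposition \ref{propMain}, their
difference is $\ll1/L+e^{-2N}\ll1/L$.
\end{proof}

\section{\textbf{Large deviations: Proof of Theorem \ref{thmLD}}}\label{secLD}

Let $\tau$ be as in the theorem, with $c_0\leq1$, and take $\kappa$ from
Proposition \ref{propModel}(ii). Then $\tau\leq V$, and since
$\log\tau\leq\log\log T$,
\[
\kappa\ll\tau^{\frac{\s}{1-\s}}(\log\tau)^{\frac{\s+m}{1-\s}}
\leq c_0^{\frac{\s}{1-\s}}(\log T)^{\s}(\log\log T)^m.
\]
We fix $c_0$ so small that $\kappa\leq L$. Writing
$e^{-\kappa\Re z}=\int_{\Re z}^\infty\kappa e^{-\kappa x}\,dx$, we have
\begin{align*}
\PP_T(A_T\cap\{\Re Z_T>\tau\})
&=F(\kappa)\int_{\Re z>\tau}e^{-\kappa\Re z}\,d\mu_\kappa(z)\\
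&=F(\kappa)\int_\tau^\infty\kappa e^{-\kappa x}
\mu_\kappa\big((\tau,x]+i\RR\big)\,dx.
\end{align*}
The same identity holds for $\PP(A\cap\{S>\tau\})$ with $\nu_\kappa$. We subtract,
apply Proposition \ref{propMain}, and restore the complements of $A_T$ and $A$:
\[
\PP_T(\Re Z_T>\tau)-\PP(S>\tau)
\ll\frac{F(\kappa)e^{-\kappa\tau}}{L\sqrt{B(\kappa)}}+e^{-2N}.
\]
The first term on the right absorbs the second, because $F(\kappa)\geq1$,
$B(\kappa)\ll1$, $\kappa\tau\leq LV=N/2$, and $L\leq e^N$. By Proposition
\ref{propModel}(ii), the first term is $\ll(\kappa/L)\PP(S>\tau)$. Therefore
\[
\frac{\PP_T(\Re Z_T>\tau)}{\PP(S>\tau)}-1\ll\frac{\kappa}{L}
\ll\frac{\tau^{\frac{\s}{1-\s}}(\log\tau)^{\frac{\s+m}{1-\s}}}
{(\log T)^{\s}(\log\log T)^m},
\]
which is Theorem \ref{thmLD}. \qed

\end{document}
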